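\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A short proof of the Zorich--Kontsevich conjecture]
{Simplicity of the Zorich spectrum:\\
a short proof by insertion of a loop}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Avila and Viana that the
Lyapunov exponents of the Zorich cocycle are all distinct, on every
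Rauzy class. We apply Ledrappier's invariance principle to one
Oseledets space and insert one elementary loop into a typical Rauzy
path. The proof uses neither pinching and twisting, nor Zariski
density, nor induction on Rauzy classes. A proof of the invariance
principle is included.
\end{abstract}

\maketitle

\section{Introduction}

An Abelian differential on a compact Riemann surface of genus $g$
defines a flat metric and a vertical flow. The returns of this flow to
a horizontal segment form an \emph{interval exchange transformation}.
Shortening the segment produces a new interval exchange, and the two
are related by an integer matrix which records a change of basis in
homology. The products of these matrices form the \emph{Zorich
cocycle}. It is symplectic, and to each \emph{Rauzy class} of
permutations it attaches $2g$ Lyapunov exponents
$\theta_1\ge\dots\ge\theta_{2g}$, with $\theta_{2g+1-i}=-\theta_i$.

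\subsection{The Zorich--Kontsevich conjecture}

The ratios $\theta_i/\theta_1$ are the exponents of the
Kontsevich--Zorich cocycle over the Teichm\"uller flow, on the
corresponding connected component of a stratum. They measure how long
vertical trajectories deviate in homology from their asymptotic cycle.
Zorich and Kontsevich \cite{Z1,Z2,K} conjectured that they are all
distinct.

Forni \cite{Fo} showed that $\theta_g>0$, and the conjecture was then
proved by Avila and Viana \cite{AV1}. Their proof has two halves. The
first is a criterion \cite{AV1,AV2}, in the line of Guivarc'h--Raugi
\cite{GR} and Gol'dsheid--Margulis \cite{GM}: over a base with bounded
distortion, the spectrum is simple if the matrices form a
\emph{pinching} and \emph{twisting} monoid. The second verifies these
two properties by an induction that relates different Rauzy classes.

The later proofs known to us keep the criterion and replace the second
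half by the Zariski density of the Rauzy--Veech groups, which suffices
by a theorem of Benoist \cite{Be}. Guti\'errez-Romo \cite{Gu},
following Avila, Matheus and Yoccoz \cite{AMY}, obtains density by
classifying these groups. Bell, Delecroix, Gadre, Guti\'errez-Romo and
Schleimer \cite{BDGGS} obtain it by comparing them with monodromy
groups and using the Hodge-theoretic results of Filip \cite{Fi}. A
different criterion for Zariski dense cocycles, based on boundary
theory, is due to Bader and Furman \cite{BF}.

\subsection{Main result}

We give a direct proof of the theorem of Avila and Viana.

\begin{main}\label{main}
For every Rauzy class, the exponents of the Zorich cocycle satisfy
$\theta_1>\theta_2>\dots>\theta_{2g}$.
\end{main}

We dispense with both halves of the earlier proofs. No simplicity
criterion or distortion estimate is needed, and we never study the
group or the monoid generated by the matrices. Apart from textbook
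ergodic theory, we quote only the classical results of Masur, Veech
and Zorich that set up the problem (Theorems \ref{t.MV} and
\ref{t.Z}). In particular, Forni's theorem is a consequence and not an
input. The price is that we learn nothing about the size of the
Rauzy--Veech groups.

\subsection{A motivation for the proof}

Let $E$ be an Oseledets space. The cocycle has only one exponent on
$E$, which is the situation of Ledrappier's invariance principle. Now
$E$ can be written as a quotient in two ways, one determined by the
past of the Rauzy path and the other by its future. The principle says
that an invariant family of measures on $\P E$ depends only on the
past when read in the first quotient, and only on the future when read
in the second.

Insert, between the past and the future, a loop along which one letter
$\alpha$ always wins. Its matrix differs from the identity by rank
one. Comparing the two descriptions of the measure, we find that it is
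preserved by a rank one perturbation of the identity of $E$, and so it
is carried by the fixed points of that perturbation. If $\dim E\ge2$,
this produces two non-zero vectors such that, at every step of the
induction, one of them has zero coordinate at the current winner. That
is impossible, for an elementary reason: the matrices are
non-negative, and a suitable path makes all the coordinates of both
vectors non-zero.

Several of these ingredients are borrowed. The invariance principle is
due to Ledrappier \cite{L1}; see also \cite{AV3} and the survey
\cite{L2}. Its use in both time directions to separate the
\emph{extremal} exponents goes back to Bonatti, G\'omez-Mont and Viana
\cite{BGV}, which is the closest precedent for our method. Successive
quotients of the Oseledets filtrations are used in a related way by
Eskin and Mirzakhani \cite{EMi} and by Eskin and Matheus \cite{EMa}.
The loop we insert represents a Dehn twist \cite{AMY,Gu}, and a case
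of it appears in the proof of pinching in \cite{AV1}. Our proof of the
invariance principle follows Ledrappier's entropy method. It is
written in terms of mutual information, as in Lessa \cite{Les}, and of
dyadic partitions, as in Hochman and Solomyak \cite{HS}. What we
believe to be new is the rank one argument inside an Oseledets space
(Proposition \ref{p.support}), and the observation that the elementary
Lemma \ref{l.path} is then all one needs to know about the matrices.

\subsection{Outline of the paper}

Sections \ref{s.background} and \ref{s.rauzy} recall the ergodic
theory and the definition of the cocycle. Section \ref{s.paths} proves
two properties of Rauzy paths, and Section \ref{s.simplicity} deduces
Theorem \ref{main}. The invariance principle is proved in Appendix
\ref{a.IP}.

\section{General background}\label{s.background}

Let $\Lambda$ be a countable set, $\sigma$ the shift on $\Lambda^\Z$,
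and $\mu$ an ergodic invariant probability. The \emph{future} of
$x\in\Lambda^\Z$ is $(x_j)_{j\ge0}$ and its \emph{past} is
$(x_j)_{j<0}$. Given a measurable map $C:\Lambda^\Z\to\GL(r,\R)$ and
$n\ge0$, we write
\[
C^n(x)=C(\sigma^{n-1}x)\cdots C(x),\qquad
C^{-n}(x)=C^n(\sigma^{-n}x)^{-1}.
\]
For an isomorphism $M$ between Euclidean spaces, let
$K(M)=\|M\|\,\|M^{-1}\|$. The line spanned by a vector $z\neq0$ is
denoted $[z]$.

\subsection{Lyapunov exponents}

Suppose that $\log\|C^{\pm1}\|$ are integrable. By the theorem of
Oseledets \cite{O,Ar}, there is a measurable invariant splitting
$\R^r=\bigoplus_\theta E_\theta(x)$, defined almost everywhere, such
that
\begin{equation}\label{e.oseledets}
\lim_{n\to\pm\infty}\frac1n\log\|C^n(x)h\|=\theta
\quad\text{uniformly over unit vectors } h\in E_\theta(x).
\end{equation}
The spectrum is \emph{simple} if every $E_\theta$ is a line. The sums
$\bigoplus_{\theta'\le\theta}E_{\theta'}(x)$ are characterized by
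growth rates as $n\to+\infty$, so they are measurable functions of
$(C(\sigma^jx))_{j\ge0}$. In the same way, the sums
$\bigoplus_{\theta'\ge\theta}E_{\theta'}(x)$ are measurable functions
of $(C(\sigma^jx))_{j<0}$.

\subsection{Invariant families of measures}

An \emph{invariant family} for $C$ is a measurable family $(m_x)$ of
probabilities on $\P\R^r$ such that $m_{\sigma x}=C(x)_*m_x$ almost
everywhere. One always exists \cite[\S1.5]{Ar}: the measurable
families form a weak$^*$ compact convex set, on which the cocycle acts
by a continuous affine map.

\begin{thm}[Invariance principle, Ledrappier \cite{L1}]\label{t.IP}
Assume that the random variable $x_0$ has finite entropy, that $C(x)$
depends only on the future of $x$, that $\log K(C)$ is integrable, and
that $\frac1n\log K(C^n)\to0$ in probability as $n\to+\infty$. Then
every invariant family agrees almost everywhere with a function of the
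future.
\end{thm}

A proof is given in Appendix \ref{a.IP}.

\section{Rauzy classes and the Zorich cocycle}\label{s.rauzy}

This section contains only classical material. The notation is that of
\cite{AV1}, and detailed accounts can be found in \cite{Vi,Y}.

\subsection{Rauzy diagrams}

Let $\AA$ be an alphabet with $d\ge2$ letters. A \emph{permutation} is
a pair $\pi=(\pi_0,\pi_1)$ of bijections $\AA\to\{1,\dots,d\}$, seen
as a top row and a bottom row. We always take it to be
\emph{irreducible}: for $1\le k<d$, the first $k$ letters of the two
rows form different sets.

Two \emph{arrows} start at $\pi$. For the one of \emph{top type}, the
last letter of the top row is the \emph{winner} and the last letter of
the bottom row is the \emph{loser}. The arrow ends at the permutation
obtained by moving the loser, within the bottom row, to the place just
after the winner. The arrow of \emph{bottom type} is defined by
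exchanging the roles of the rows. A \emph{Rauzy class} is a connected
component of the resulting directed graph. We fix one, $\RR$, once and
for all.

To an arrow $\gamma$ with winner $\alpha$ and loser $\beta$ we attach
the operator
\[
\Theta(\gamma)h=h+h_\alpha e_\beta\qquad(h\in\R^\AA),
\]
where $(e_a)_{a\in\AA}$ is the canonical orthonormal basis. For paths
we set $\Theta(\gamma\gamma')=\Theta(\gamma')\Theta(\gamma)$. Define
an antisymmetric operator $\Omega_\pi$ on $\R^\AA$ by
\begin{equation}\label{e.Omega}
\langle\Omega_\pi e_a,e_b\rangle=
\begin{cases}
\phantom{-}1&\text{if }\pi_0(a)>\pi_0(b)\text{ and }\pi_1(a)<\pi_1(b),\\
-1&\text{if }\pi_0(a)<\pi_0(b)\text{ and }\pi_1(a)>\pi_1(b),\\
\phantom{-}0&\text{otherwise.}
\end{cases}
\end{equation}
Its image $H(\pi)$ has dimension $2g$, and carries the symplectic form
$\omega$ given by
\begin{equation}\label{e.omega}
\omega(\Omega_\pi u,h)=\langle u,h\rangle
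\qquad(u\in\R^\AA,\ h\in H(\pi)).
\end{equation}
If $\gamma$ goes from $\pi$ to $\pi'$ then
$\Theta(\gamma)\Omega_\pi\Theta(\gamma)^*=\Omega_{\pi'}$. Hence
$\Theta(\gamma)$ restricts to a symplectic isomorphism
$H(\pi)\to H(\pi')$.

\subsection{Rauzy induction}

An interval exchange is a pair $(\pi,\lambda)$, where
$\lambda\in\R^\AA_+$ is the vector of lengths. Rauzy induction
compares the lengths of the last letters of the two rows, selects the
arrow $\gamma:\pi\to\pi'$ for which the longer one wins, and replaces
$(\pi,\lambda)$ by $(\pi',(\Theta(\gamma)^*)^{-1}\lambda)$. The
\emph{type} of $(\pi,\lambda)$ is that of $\gamma$. For almost every
$\lambda$ this can be repeated forever, and yields an infinite
\emph{Rauzy path} in which both types occur infinitely often. The
induction begins by following a given finite path $\gamma$ exactly
when $\lambda\in\Theta(\gamma)^*\R^\AA_+$.

The next statement is the form taken, in this language, by the unique
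ergodicity of almost every interval exchange.

\begin{thm}[Masur \cite{M}, Veech \cite{Ve}]\label{t.MV}
For every $\pi$ and almost every $\lambda$, the Rauzy path
$\gamma_1\gamma_2\cdots$ of $(\pi,\lambda)$ satisfies
$[\Theta(\gamma_1\cdots\gamma_n)^*e_a]\to[\lambda]$ for all
$a\in\AA$.
\end{thm}

\subsection{The Zorich cocycle and its inverse limit}

A \emph{run} is a non-empty finite path whose arrows all have the same
type. They then have the same winner as well, and they do not change
the coordinate of a vector at that letter. Cut the Rauzy path of
$(\pi,\lambda)$ into maximal runs. Let $\gamma:\pi\to\pi'$ be the
first one, and $\Theta=\Theta(\gamma)$. The \emph{Zorich map} is
$R_Z(\pi,[\lambda])=(\pi',[(\Theta^*)^{-1}\lambda])$, and the
\emph{Zorich cocycle} over it is $\Theta:H(\pi)\to H(\pi')$.

To make $R_Z$ invertible one adds a vector $\tau$ in the open cone
\[
\Gamma_\pi=\Big\{\tau\in\R^\AA:
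\sum_{\pi_0(a)\le k}\tau_a>0>\sum_{\pi_1(a)\le k}\tau_a
\ \text{ for }1\le k<d\Big\}.
\]
Let $\Upsilon$ be the set of $(\pi,[\lambda],[\tau])$, with
$\pi\in\RR$, $\lambda\in\R^\AA_+$ and $\tau\in\Gamma_\pi$, such that
either $(\pi,\lambda)$ has top type and $\sum_a\tau_a>0$, or it has
bottom type and $\sum_a\tau_a<0$. With $\Theta$ as above, set
\[
\widehat R_Z(\pi,[\lambda],[\tau])=
(\pi',[(\Theta^*)^{-1}\lambda],[(\Theta^*)^{-1}\tau]).
\]
This is a bijection of $\Upsilon$, up to sets of zero Lebesgue
measure. It is inverted by undoing one arrow at a time: each vertex is
the end of exactly one arrow of each type, and one undoes the top one
if $\sum_a\tau_a<0$ and the bottom one if $\sum_a\tau_a>0$. In
particular, the runs along the backward orbit are determined by
$(\pi,[\tau])$.

\begin{thm}[Zorich \cite{Z1}, building on Veech \cite{Ve}]\label{t.Z}
The map $\widehat R_Z$ preserves a probability $\widehat\mu_Z$
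equivalent to Lebesgue measure on $\Upsilon$. Its projection $\mu_Z$
to the coordinates $(\pi,[\lambda])$ is equivalent to Lebesgue measure
and ergodic for $R_Z$, and $\int\log\|\Theta\|\,d\mu_Z<\infty$, the
norm being taken on $\R^\AA$.
\end{thm}

The exponents in Theorem \ref{main} are taken with respect to $\mu_Z$.

\subsection{Symbolic dynamics}\label{ss.symbolic}

Let $\Lambda$ be the set of runs in $\RR$. Code a point of $\Upsilon$
by the sequence $x\in\Lambda^\Z$ of runs along its orbit, and let
$\mu$ be the image of $\widehat\mu_Z$. It is ergodic, because its
one-sided marginal is a factor of $(R_Z,\mu_Z)$. We write $\pi(x)$ for
the start of $x_0$ and $\alpha(x)$ for its winner. Note that $\pi(x)$
is also the end of $x_{-1}$, so it is determined both by the future
and by the past. The Zorich cocycle becomes
\[
A(x)=\Theta(x_0):H(\pi(x))\to H(\pi(\sigma x)).
\]

Since $\det\Theta(x_0)=1$, both $\log\|A\|$ and $\log\|A^{-1}\|$ are
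integrable. Moreover, $x_0$ has finite entropy. Indeed, it is
determined by its start, its type and its length $L$. The entries of
$\Theta(x_0)$ add up to $d+L$, so $\log L$ is integrable. Comparing
the law of $L$ with the one proportional to $k^{-2}$ bounds its
entropy by $2\int\log L\,d\mu+\log\sum_k k^{-2}$.

\section{Two properties of Rauzy paths}\label{s.paths}

We show that a loop may be inserted into a typical path, and that the
winners of a typical path detect any two vectors simultaneously.

\subsection{Inserting a loop}

Let $\pi=\pi(x)$ and $\alpha=\alpha(x)$, and suppose that $x_0$ has
top type. Top arrows starting from $\pi$ rotate cyclically the letters
that follow $\alpha$ in the bottom row; there is at least one such
letter, by irreducibility. After each of them has lost once we are
back at $\pi$. Call this loop $\ell=\ell(x)$. As $\alpha$ is last in
the top row, \eqref{e.Omega} shows that the sum of the $e_b$ over
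these losers is $\Omega_\pi e_\alpha$. For the bottom type we argue
symmetrically, and the sum is $-\Omega_\pi e_\alpha$. In both cases
$T=\Theta(\ell)$ satisfies
\begin{equation}\label{e.T}
T^nh=h+n\,h_\alpha v,\qquad\text{where }
v=v(x)=\pm\Omega_\pi e_\alpha\in H(\pi).
\end{equation}

Let $Jx$ be the sequence obtained from $x$ by replacing the run $x_0$
with the longer run $\ell x_0$. Then $J^nx$ has the same past as $x$,
the sequence $\sigma J^nx$ has the same future as $\sigma x$, and
\begin{equation}\label{e.AJ}
A(J^nx)=A(x)T^n.
\end{equation}

\begin{lemma}\label{l.insert}
If $\mu(G)=1$ then $\mu(J^{-1}G)=1$.
\end{lemma}

\begin{proof}
Consider the map
$\widehat J(\pi,[\lambda],[\tau])=(\pi,[T^*\lambda],[\tau])$ on
$\Upsilon$. Rauzy induction applied to $(\pi,T^*\lambda)$ follows
$\ell$ and arrives at $(\pi,\lambda)$. Thus $\widehat J$ preserves the
type, maps $\Upsilon$ into itself, and changes the forward runs from
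$x_0,x_1,\dots$ to $\ell x_0,x_1,\dots$. It does not change the
backward runs, which depend only on $(\pi,[\tau])$. So the coding
carries $\widehat J$ to $J$. The matrix $T$ depends only on $\pi$ and
on the type, and when these are fixed $\widehat J$ is a diffeomorphism
onto its image. Hence preimages of Lebesgue null sets are null, and
the lemma follows from Theorem \ref{t.Z}.
\end{proof}

\subsection{The coordinate of the winner}

For a path $\gamma=\gamma_1\cdots\gamma_m$ and $1\le j\le m$, let
$\varphi_j(h)$ be the coordinate of
$\Theta(\gamma_1\cdots\gamma_{j-1})h$ at the winner of $\gamma_j$.

\begin{lemma}\label{l.path}
There is a path $\gamma$ in $\RR$ such that, for any non-zero
$h,h'\in\R^\AA$, we have $\varphi_j(h)\varphi_j(h')\ne0$ for some $j$.
\end{lemma}

\begin{proof}
Choose $\gamma$ so that the span of the bilinear forms
$(h,h')\mapsto\varphi_j(h)\varphi_j(h')$ has the largest possible
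dimension. Prolonging $\gamma$ does not enlarge this span. So, if the
forms of $\gamma$ all vanish at a pair $(h,h')$ of non-zero vectors,
then so do the forms of every prolongation of $\gamma$.

At the end vertex of $\gamma$, pick a length vector $\lambda$ which
satisfies Theorem \ref{t.MV} and is orthogonal neither to
$\Theta(\gamma)h$ nor to $\Theta(\gamma)h'$. If $\gamma'$ is a long
initial segment of its Rauzy path, then
\[
\langle e_a,\Theta(\gamma\gamma')h\rangle
=\langle\Theta(\gamma')^*e_a,\Theta(\gamma)h\rangle\neq0
\quad\text{for every }a\in\AA,
\]
and likewise for $h'$. Adding any arrow to $\gamma\gamma'$ now gives a
form that does not vanish at $(h,h')$, a contradiction.
\end{proof}

\begin{cor}\label{c.winner}
Almost every $x$ has the following property. For any non-zero
$h,h'\in H(\pi(x))$ there is $n\ge0$ such that both $A^n(x)h$ and
$A^n(x)h'$ have non-zero coordinate at $\alpha(\sigma^nx)$.
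\end{cor}

\begin{proof}
Let $\gamma$ be as in Lemma \ref{l.path}. The cone
$\Theta(\gamma)^*\R^\AA_+$ is open, so the path $x_0x_1\cdots$ begins
with $\gamma$ with positive probability. By ergodicity, for almost
every $x$ there is $k\ge0$ such that $x_kx_{k+1}\cdots$ begins with
$\gamma$. Apply the lemma to $A^k(x)h$ and $A^k(x)h'$, and let $x_n$
be the run containing the resulting arrow $\gamma_j$. The coordinate
at the winner is constant along $x_n$, so this $n$ works.
\end{proof}

\section{Simplicity of the spectrum}\label{s.simplicity}

Fix a Lyapunov exponent of $A$. Let $E(x)$ be its Oseledets space, and
let $E^+(x)$ and $E^-(x)$ be the sums of the spaces with larger and
with smaller exponents; either sum may be zero. Thus
\[
H(\pi(x))=E^+(x)\oplus E(x)\oplus E^-(x).
\]
Fix also an invariant family $(m_x)$ on $\P E(x)$, obtained by writing
$A|E$ in a measurable basis. The main step is the following
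restriction on its support.

\begin{prop}\label{p.support}
For almost every $x$ and every $[z]\in\supp m_x$,
\[
z_{\alpha(x)}=0\qquad\text{or}\qquad
v(x)\in E^+(x)\oplus\R z\oplus E^-(x).
\]
\end{prop}

\subsection{Past and future}

The space $E$ projects isomorphically onto each of
\[
Q^s=(E\oplus E^-)/E^-\qquad\text{and}\qquad Q^u=(E^+\oplus E)/E^+.
\]
Let $m^s_x$ and $m^u_x$ be the corresponding images of $m_x$.

\begin{lemma}\label{l.pastfuture}
On a $\sigma$-invariant set $G$ of full measure, $E^-$, $E\oplus E^-$
and $m^s$ depend only on the future, while $E^+$, $E^+\oplus E$ and
$m^u$ depend only on the past.
\end{lemma}

\begin{proof}
For the subspaces this was recalled after \eqref{e.oseledets}. Give
$Q^s$ the quotient Euclidean norm, and choose an orthonormal basis
which is a measurable function of the future. In this basis $A$
induces a cocycle $C$ that depends only on the future, and $m^s$ is an
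invariant family for $C$. We have $K(C)\le K(A)$, so $\log K(C)$ is
integrable. If $q(x):E(x)\to Q^s(x)$ is the projection, then
\[
\log K(C^n(x))\le\log K(A^n(x)|E(x))+\log K(q(x))+\log K(q(\sigma^nx)).
\]
The first term on the right is $o(n)$ almost everywhere, by
\eqref{e.oseledets}. The other two are finite, and their laws do not
depend on $n$. So $\frac1n\log K(C^n)\to0$ in probability, and Theorem
\ref{t.IP} shows that $m^s$ depends only on the future.

For $m^u$, use the same argument with time reversed: replace $(x_j)$
by $(x_{-1-j})$, the shift by its inverse, and $C$ by the cocycle that
$A(\sigma^{-1}x)^{-1}$ induces on $Q^u$.
\end{proof}

\subsection{Proof of Proposition \ref{p.support}}

We may assume that the splitting and the family $(m_x)$ are defined
and invariant at every point of $G$. By Lemma \ref{l.insert}, for
almost every $x$ the points $x$, $Jx$ and $J^2x$ all lie in $G$. Fix
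such an $x$, and omit it from the notation $E^\pm$, $E$, $\alpha$,
$v$. Let $p:H(\pi(x))\to E$ be the projection along $E^+\oplus E^-$,
and write $v=v^++v^0+v^-$ according to the splitting. We may assume
that $z_\alpha\ne0$ for some $z\in E$, as otherwise there is nothing
to prove.

\smallskip
\emph{Step 1: a map that preserves $m_x$.}
Let $n\in\{1,2\}$ and $y=J^nx$. Since $y$ and $x$ have the same past,
Lemma \ref{l.pastfuture} gives $E^+(y)=E^+$,
$E^+(y)\oplus E(y)=E^+\oplus E$ and $m^u_y=m^u_x$. Therefore
\[
p:E(y)\to E\quad\text{is an isomorphism carrying $m_y$ to $m_x$.}
\]
Next, $\sigma y$ and $\sigma x$ have the same future, so $E^-$,
$E\oplus E^-$ and $m^s$ agree at these two points. By invariance and
\eqref{e.AJ}, the map $T^n=A(x)^{-1}A(y)$ sends $E^-(y)$ onto $E^-$,
sends $E(y)\oplus E^-(y)$ onto $E\oplus E^-$, and carries $m^s_y$ to
$m^s_x$. Therefore
\[
pT^n:E(y)\to E\quad\text{is an isomorphism carrying $m_y$ to $m_x$.}
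\]
So the automorphism $M_n=pT^n\circ(p|E(y))^{-1}$ of $E$ preserves
$m_x$.

\smallskip
\emph{Step 2: computation of $M_n$.}
Given $z\in E$, let $w\in E(y)$ be such that $pw=z$. Then $w=z+u$ with
$u\in E^+$. By \eqref{e.T},
\[
T^nw=z+u+n\,w_\alpha v,
\]
and this vector lies in $E\oplus E^-$. Its components in $E^+$ and in
$E$ give
\[
u=-n\,w_\alpha v^+\qquad\text{and}\qquad M_nz=z+n\,w_\alpha v^0.
\]
Put $c=(v^+)_\alpha$. Taking the $\alpha$-coordinate in $w=z+u$ we get
$(1+nc)w_\alpha=z_\alpha$. As $z_\alpha$ is not identically zero on
$E$, it follows that $1+nc\ne0$ and
\begin{equation}\label{e.M}
M_nz=z+t_n\,z_\alpha v^0,\qquad t_n=\frac{n}{1+nc}\ne0.
\end{equation}

\smallskip
\emph{Step 3: recurrence.}
Since $1/t_n=c+1/n$, we have $t_1\ne t_2$. So we can choose
$n\in\{1,2\}$ such that $\kappa=1+t_n(v^0)_\alpha$ is not $-1$. By
\eqref{e.M}, $(M_nz)_\alpha=\kappa z_\alpha$, and hence
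\[
M_n^kz=z+(1+\kappa+\dots+\kappa^{k-1})\,t_n\,z_\alpha v^0.
\]
As $k\to\infty$, the geometric sum either converges to a non-zero
number or tends to infinity in absolute value. Thus, if $z_\alpha\ne0$
and $v^0\notin\R z$, the lines $[M_n^kz]$ converge to a line other
than $[z]$, and $[z]$ is not recurrent. By Poincar\'e's recurrence
theorem, $m_x$ gives full mass to the closed set of $[z]\in\P E$ for
which $z_\alpha=0$ or $v^0\in\R z$. This is the assertion. \qed

\subsection{Proof of Theorem \ref{main}}

Suppose that $\dim E\ge2$. Take $x\in G$ such that Corollary
\ref{c.winner} holds at $x$ and Proposition \ref{p.support} holds at
every $\sigma^nx$, $n\ge0$. Choose $[z]\in\supp m_x$. Then
\[
N=E^+(x)\oplus\R z\oplus E^-(x)
\]
is a proper subspace of $H(\pi(x))$, so there is a non-zero
$z'\in H(\pi(x))$ which is symplectically orthogonal to $N$.

Let $n\ge0$ and $\alpha=\alpha(\sigma^nx)$. By invariance,
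$[A^n(x)z]\in\supp m_{\sigma^nx}$. So Proposition \ref{p.support} says
that either $(A^n(x)z)_\alpha=0$ or $v(\sigma^nx)\in A^n(x)N$. In the
second case, \eqref{e.omega} and \eqref{e.T} give
\[
(A^n(x)z')_\alpha=\pm\,\omega\big(v(\sigma^nx),A^n(x)z'\big)=0,
\]
because $A^n(x)$ is symplectic. Hence, for every $n\ge0$, one of the
vectors $A^n(x)z$ and $A^n(x)z'$ has zero coordinate at
$\alpha(\sigma^nx)$. This contradicts Corollary \ref{c.winner}. So
every Oseledets space is a line. \qed

\begin{rem}
The non-degeneracy of $\omega$ enters only in this last argument. This
is also where the proof fails, as it must, for the cocycle on the
whole of $\R^\AA$, whose zero exponent may be multiple: when
$H(\pi)\neq\R^\AA$, the vectors $v$ do stay in an invariant proper
subspace.
\end{rem}

\appendix

\section{Proof of Theorem \ref{t.IP}}\label{a.IP}

We show that the information which $n$ symbols of the past give about
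a random line of law $m_x$ is both proportional to $n$ and $o(n)$.

Let $(m_x)$ be an invariant family. The probability
$d\mu(x)\,dm_x(Z_0)$ on $\Lambda^\Z\times\P\R^r$ is preserved by
$(x,Z_0)\mapsto(\sigma x,C(x)Z_0)$. So, setting $Z_j=C^j(x)Z_0$, the
process $(x_j,Z_j)_{j\in\Z}$ is stationary. Let $\FF_j$ be the
$\sigma$-algebra generated by $(x_i)_{i\ge j}$, let
$W_n=(x_{-n},\dots,x_{-1})$, and write $\Ent$ for Shannon entropy.
Since $\Ent(W_n)<\infty$, we may define
\[
I_n=\Ent(W_n\mid\FF_0)-\Ent(W_n\mid\FF_0,Z_0)\ge0.
\]

\begin{lemma}\label{l.additive}
$I_n=nI_1$.
\end{lemma}

\begin{proof}
For $j\ge0$ the matrix $C^{-j}(x)$ is $\FF_{-j}$-measurable, so $Z_0$
and $Z_{-j}$ determine each other given $\FF_{-j}$. By the chain rule
and stationarity,
\[
\Ent(W_n\mid\FF_0,Z_0)
=\sum_{j=0}^{n-1}\Ent(x_{-j-1}\mid\FF_{-j},Z_{-j})
=n\Ent(x_{-1}\mid\FF_0,Z_0).
\]
In the same way, $\Ent(W_n\mid\FF_0)=n\Ent(x_{-1}\mid\FF_0)$.
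\end{proof}

Embed $\P\R^r$ in the Euclidean space $\R^{r^2}$ by sending each line
to the orthogonal projection onto it. The induced distance between
$[z]$ and $[w]$ is $\sqrt2\,\|z\wedge w\|/(\|z\|\|w\|)$, so any
$M\in\GL(r,\R)$ acts with Lipschitz constant at most $K(M)^2$. Let
$D^k_j$ be the dyadic cube of side $2^{-k}$ that contains $Z_j$; it
takes finitely many values. Expanding $\Ent(W_n,D^k_0\mid\FF_0)$ in
two ways, we get
\begin{equation}\label{e.Ink}
\begin{aligned}
I^k_n&:=\Ent(W_n\mid\FF_0)-\Ent(W_n\mid\FF_0,D^k_0)\\
&\phantom{:}=\Ent(D^k_0\mid\FF_0)-\Ent(D^k_0\mid\FF_{-n}).
\end{aligned}
\end{equation}
By the first expression and the martingale theorem for conditional
entropy, $I^k_n$ increases to $I_n$ as $k\to\infty$.

\begin{lemma}\label{l.sublinear}
$I_n\le r^2\int\log\big(rK(C^n)^2+2\big)\,d\mu$.
\end{lemma}

\begin{proof}
By \eqref{e.Ink} and stationarity,
\[
I^k_n=\Ent(D^k_{-n}\mid\FF_{-n})-\Ent(D^k_0\mid\FF_{-n})
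\le\Ent(D^k_{-n}\mid\FF_{-n},D^k_0).
\]
Given $\FF_{-n}$ and $D^k_0$, the point $Z_{-n}$ lies in the image,
under the known matrix $C^{-n}(x)$, of a known set of diameter at most
$r2^{-k}$. This image meets at most $(rK^2+2)^{r^2}$ cubes of side
$2^{-k}$, where $K=K(C^{-n}(x))=K(C^n(\sigma^{-n}x))$. Entropy is at
most the logarithm of the number of possible values. So $I^k_n$
satisfies the stated bound, which does not depend on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.IP}]
The non-negative functions $\frac1n\log K(C^n)$ are bounded by the
Birkhoff averages of the integrable function $\log K(C)$. So they are
uniformly integrable, and their integrals tend to zero. Lemma
\ref{l.sublinear} gives $I_n=o(n)$, and then Lemma \ref{l.additive}
gives $I_n=0$ for all $n$. Hence $I^k_n=0$ for all $n$ and $k$. By
\eqref{e.Ink} and the strict concavity of entropy, $D^k_0$ has the
same conditional law given $\FF_{-n}$ as given $\FF_0$. Letting
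$n\to\infty$, we find that $x\mapsto m_x(D)$ agrees almost everywhere
with an $\FF_0$-measurable function, for each dyadic cube $D$. These
countably many cubes determine $m_x$.
\end{proof}

\begin{thebibliography}{BDGGS}

\bibitem[Ar]{Ar}
Arnold, L. Random dynamical systems. Springer, Berlin, 1998.

\bibitem[AMY]{AMY}
Avila, A.; Matheus, C.; Yoccoz, J.-C. Zorich conjecture for
hyperelliptic Rauzy--Veech groups. Math. Ann. 370 (2018), 785--809.

\bibitem[AV1]{AV1}
Avila, A.; Viana, M. Simplicity of Lyapunov spectra: proof of the
Zorich--Kontsevich conjecture. Acta Math. 198 (2007), 1--56.

\bibitem[AV2]{AV2}
Avila, A.; Viana, M. Simplicity of Lyapunov spectra: a sufficient
criterion. Port. Math. 64 (2007), 311--376.

\bibitem[AV3]{AV3}
Avila, A.; Viana, M. Extremal Lyapunov exponents: an invariance
principle and applications. Invent. Math. 181 (2010), 115--189.

\bibitem[BF]{BF}
Bader, U.; Furman, A. Lyapunov spectrum via boundary theory I.
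arXiv:2504.09731.

\bibitem[BDGGS]{BDGGS}
Bell, M.; Delecroix, V.; Gadre, V.; Guti\'errez-Romo, R.; Schleimer,
S. Diagonal flow detects topology of strata. arXiv:2101.12197.

\bibitem[Be]{Be}
Benoist, Y. Propri\'et\'es asymptotiques des groupes lin\'eaires.
Geom. Funct. Anal. 7 (1997), 1--47.

\bibitem[BGV]{BGV}
Bonatti, C.; G\'omez-Mont, X.; Viana, M. G\'en\'ericit\'e d'exposants
de Lyapunov non-nuls pour des produits d\'eterministes de matrices.
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 579--624.

\bibitem[EMa]{EMa}
Eskin, A.; Matheus, C. Semisimplicity of the Lyapunov spectrum for
irreducible cocycles. arXiv:1309.0160.

\bibitem[EMi]{EMi}
Eskin, A.; Mirzakhani, M. Invariant and stationary measures for the
$\mathrm{SL}(2,\R)$ action on moduli space. Publ. Math. IH\'ES 127
(2018), 95--324.

\bibitem[Fi]{Fi}
Filip, S. Zero Lyapunov exponents and monodromy of the
Kontsevich--Zorich cocycle. Duke Math. J. 166 (2017), 657--706.

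\bibitem[Fo]{Fo}
Forni, G. Deviation of ergodic averages for area-preserving flows on
surfaces of higher genus. Ann. of Math. 155 (2002), 1--103.

\bibitem[GM]{GM}
Gol'dsheid, I. Ya.; Margulis, G. A. Lyapunov exponents of a product of
random matrices. Russian Math. Surveys 44 (1989), no. 5, 11--71.

\bibitem[GR]{GR}
Guivarc'h, Y.; Raugi, A. Products of random matrices: convergence
theorems. Contemp. Math. 50, Amer. Math. Soc., 1986, 31--54.

\bibitem[Gu]{Gu}
Guti\'errez-Romo, R. Classification of Rauzy--Veech groups: proof of
the Zorich conjecture. Invent. Math. 215 (2019), 741--778.

\bibitem[HS]{HS}
Hochman, M.; Solomyak, B. On the dimension of Furstenberg measure for
$SL_2(\R)$ random matrix products. Invent. Math. 210 (2017), 815--875.

\bibitem[Ko]{K}
Kontsevich, M. Lyapunov exponents and Hodge theory. The mathematical
beauty of physics (Saclay, 1996), World Scientific, 1997, 318--332.

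\bibitem[Le1]{L1}
Ledrappier, F. Positivity of the exponent for stationary sequences of
matrices. Lyapunov exponents (Bremen, 1984), Lecture Notes in Math.
1186, Springer, 1986, 56--73.

\bibitem[Le2]{L2}
Ledrappier, F. Invariance principle and dynamics. arXiv:2602.21131.

\bibitem[Les]{Les}
Lessa, P. Entropy and dimension of disintegrations of stationary
measures. arXiv:1908.01754.

\bibitem[Ma]{M}
Masur, H. Interval exchange transformations and measured foliations.
Ann. of Math. 115 (1982), 169--200.

\bibitem[Os]{O}
Oseledets, V. I. A multiplicative ergodic theorem: Lyapunov
characteristic numbers for dynamical systems. Trans. Moscow Math. Soc.
19 (1968), 197--231.

\bibitem[Ve]{Ve}
Veech, W. Gauss measures for transformations on the space of interval
exchange maps. Ann. of Math. 115 (1982), 201--242.

\bibitem[Vi]{Vi}
Viana, M. Ergodic theory of interval exchange maps. Rev. Mat. Complut.
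19 (2006), 7--100.

\bibitem[Yo]{Y}
Yoccoz, J.-C. Interval exchange maps and translation surfaces.
Homogeneous flows, moduli spaces and arithmetic, Clay Math. Proc. 10,
Amer. Math. Soc., 2010, 1--69.

\bibitem[Zo1]{Z1}
Zorich, A. Finite Gauss measure on the space of interval exchange
transformations. Lyapunov exponents. Ann. Inst. Fourier 46 (1996),
325--370.

\bibitem[Zo2]{Z2}
Zorich, A. How do the leaves of a closed $1$-form wind around a
surface? Pseudoperiodic topology, Amer. Math. Soc. Transl. Ser. 2,
197, 1999, 135--178.

\end{thebibliography}

\end{document}
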